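# The limit law of the fixation time of a strongly beneficial allele under arbitrary migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a beneficial allele with selection coefficient $\alpha$ that arises in one of finitely many colonies and is conditioned to fix. As $\alpha\to\infty$, we determine the distribution of its fixation time up to an error $o(1/\alpha)$. The migration rates may depend on $\alpha$ in any way, and may be of different orders for different pairs of colonies. In units of $1/\alpha$, the fixation time is the sum of $2\log(2\alpha)$, two independent Gumbel variables and an explicit delay. Up to a tight correction, the delay is the radius of a first-passage percolation on the graph of colonies.

For a fixed migration kernel with rate $\mu$ we obtain the complete phase diagram. The panmictic limit law holds if and only if $\mu\gg\alpha/\log\alpha$. This proves and sharpens a conjecture of Greven, Pfaffelhuber, Pokalyuk and Wakolbinger.

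## 1. Introduction

This paper determines how long a strongly beneficial allele needs to take over a population that is divided into $d$ colonies. Its frequencies follow interacting Wright–Fisher diffusions, started from a single founder and conditioned on fixation.

In a single colony, a sweep consists of a supercritical branching phase, a logistic phase and a subcritical branching phase. See [13, 1, 8], and [2] for a recent treatment of the Moran model. The sweep lasts about $2\log(\alpha)/\alpha$, and each branching phase contributes a Gumbel fluctuation [17, 12]. Approximations for structured populations were proposed in [20, 21, 14].

The closest earlier work is that of Greven, Pfaffelhuber, Pokalyuk and Wakolbinger [11]. For a fixed migration kernel, they found the limit of $\alpha T_{\rm fix}/\log\alpha$ when $\mu\in\Theta(\alpha^\gamma)$, $0\le\gamma\le1$, and when $\mu=1/\log\alpha$. They conjectured that the limit is $2$ if $\mu/\alpha\to\infty$, and they outlined an extension to exponents $\gamma$ that depend on the pair of colonies. We remove all restrictions on the migration rates, and we improve the error from $o(\log(\alpha)/\alpha)$ to $o(1/\alpha)$.

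Several features of the answer have precedents in related models.

- First-order results for populations that spread on a graph at power-law rates are given in [7, 6].
- For branching processes without saturation, Brouard [3] and Brouard and Leman [4] obtain logarithmic corrections, whose constants involve iterated integrals over mutation times. These are the analogues of the $\log\log\alpha$ term and the volumes in our Theorem 2. In our setting saturation also bounds the integration variables from above.
- Shortest weighted paths were proposed in [10] as a description of epidemic arrival times.
- Accounting for discreteness by a cutoff in a linear equation is an idea from [5].

Our proofs work directly with the diffusion and do not use the ancestral selection graph. They rest on the exponential martingales of Feller's branching diffusion. The use of the total mass goes back to Maruyama [18], and the exponential thresholds in Section 4.3 are those of Sellke [19].

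**Outline of the paper.** Section 2 introduces the model and states the general limit theorem (Theorem 1) and the phase diagram (Theorem 2). Section 3 treats the first and last phases of the sweep and reduces Theorem 1 to Proposition 3.1, which describes the frequencies in between. That proposition is proved in Section 4, and Theorem 2 in Section 5.

## 2. Model and main results

Fix $d\ge2$ and relative colony sizes $\rho_1,\dots,\rho_d>0$ with sum $1$. The frequencies of the beneficial allele solve

$$dX_i=\Big(\alpha X_i(1-X_i)+\mu\sum_j b(i,j)(X_j-X_i)\Big)dt+\sqrt{\frac{X_i(1-X_i)}{\rho_i}}\,d\beta_i \tag{2.1}$$

with independent Brownian motions $\beta_i$. The backward rates $b(i,j)$ are irreducible with equilibrium $\rho$. Both $\mu$ and $b$ may depend on $\alpha$. The forward rates are $a(i,j)=\rho_jb(j,i)/\rho_i$, and we set $a(i,i)=0$. Put $T_{\rm fix}=\inf\{t:X(t)=(1,\dots,1)\}$.

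We use two results from [11]. The first is the classical formula

$$\mathbb P_x(T_{\rm fix}<\infty)=\frac{1-e^{-2\alpha\sum_i\rho_ix_i}}{1-e^{-2\alpha}}. \tag{2.2}$$

The second is [11, Theorem 1]. Start with frequency $\varepsilon$ in colony $\iota$ and $0$ elsewhere, and condition on fixation. As $\varepsilon\to0$, the process converges in distribution to an entrance law $\mathbf P_0^\iota$ for the conditioned dynamics. We study $T_{\rm fix}$ under $\mathbf P^\iota_0$.

All limits below are for $\alpha\to\infty$. We write

$$N=2\alpha,\quad L=\log N,\quad N_i=N\rho_i,\quad m_{ij}=\frac{\mu a(i,j)}{\alpha},\quad \theta_{ij}=N_im_{ij}.$$

The *flows* $\theta_{ij}$ are balanced: $\sum_i\theta_{ij}=\sum_i\theta_{ji}$. We assume that each of them converges in $[0,\infty]$. This serves only to name three types of edges, and every sequence of parameters has a subsequence for which it holds.

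**Definition 2.1 (Edges and distances).** An edge $e=(i,k)$, $i\ne k$, is *strong* if $\theta_e\to\infty$, *rare* if $\theta_e\to0$, and *moderate* otherwise. Its length is

$$\ell_e=\log^+\frac1{m_e\log\theta_e}\ \ \text{(strong)},\qquad \ell_e=L\ \ \text{(moderate)},\qquad \ell_e=L+\frac{\mathcal E_e}{\theta_e}\ \ \text{(rare)},$$

where the $\mathcal E_e$ are independent standard exponential variables. Let $\sigma_j$ be the length of a shortest directed path from $\iota$ to $j$. Let $s_j\in[\sigma_j,\infty]$ be the same quantity when rare edges are not allowed.

Put

$$\phi(t)=\frac1{1+e^{-t}},\qquad \Psi(\lambda)=\int_{\mathbb R}\phi(t)\,\phi(\log\lambda-t)\,dt=\frac{\lambda\log\lambda}{\lambda-1}.$$

For a moderate edge $e$, let $\Xi_e=\sum_nE_ne^{-t_n}$. Here $(t_n)$ is a Poisson process on $\mathbb R$ with intensity $\theta_e\phi(t)\,dt$, and the $E_n$ are independent standard exponential variables. Thus $0<\Xi_e<\infty$ and

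$$\mathbb E\,e^{-\lambda\Xi_e}=e^{-\theta_e\Psi(\lambda)}.$$

A Poisson variable with mean $\Xi_e$ has the Luria–Delbrück distribution of [15]. The $\Xi_e$ are independent of each other and of the $\mathcal E_e$.

**Definition 2.2 (The delay).** The *window* of colony $k$ is $[s_k,s_k+L)$. Outside its window, $w_k(t)=0$. Inside, $w_k$ starts from $\mathbf 1_{\{k=\iota\}}$ and solves

$$\dot w_k=\sum_{i:\,(i,k)\text{ strong}}m_{ik}w_i-\sum_i m_{ki}w_k .$$

In addition, for each moderate edge $(i,k)$, the function $w_k$ jumps up by $\Xi_{ik}w_i^*/N_i$ at time $s_i+L$, provided this time lies in the window of $k$. Here $w_i^*=w_i((s_i+L)-)$. Finally, put

$$\tau_j=\begin{cases}\log(N_j/w_j^*)&\text{if }\sigma_j=s_j,\\ \sigma_j+L&\text{if }\sigma_j<s_j,\end{cases}\qquad\qquad D=\log\sum_j\rho_je^{\tau_j-L}.$$

Let $G,G'$ be standard Gumbel variables, $\mathbb P(G\le t)=\exp(-e^{-t})$, independent of each other and of $D$.

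**Theorem 1 (The law of the fixation time).** *For arbitrary migration rates,*

$$\sup_{t\in\mathbb R}\Big|\mathbf P_0^\iota(\alpha T_{\rm fix}\le t)-\mathbb P(2L+D+G+G'\le t)\Big|\longrightarrow0 .$$

*Moreover, $D-\max_j\sigma_j$ is tight.*

**Remark 2.3 (Interpretation).** Measure time in units of $1/\alpha$. The variable $G$ is the time shift created in the founder's branching phase. After this shift, colony $j$ follows the logistic curve $\phi(t-\tau_j)$. The variable $G'$ comes from the extinction of the wildtype.

The window of $k$ is the period of exponential growth in colony $k$. Migrants are unlikely to arrive before it opens, and after it closes the colony is saturated.

If all edges with positive flow are strong, then $D=\log\sum_j\rho_j^2/w_j^*$ is deterministic. In that case $w_j^*$ is the probability that the walk with rates $m_{ik}$, started in $\iota$, is in $j$ when the window of $j$ closes, and has never been in a colony outside that colony's window.

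We now specialize to the setting of [11], where $b$ does not depend on $\alpha$. Let $\mathcal D_k$ be the set of colonies at distance $k$ from $\iota$ in the graph $\{(i,j):a(i,j)>0\}$, and let $\Delta$ be the largest such distance. Write $a^k$ for the matrix power, and $P_t$ for the transition function of the walk with rates $a(i,j)$. For independent uniform variables $U_l$ on $[0,1]$ and $0\le\gamma\le1$, put

$$v_k(\gamma)=\mathbb P\big(\gamma(U_l-U_{l+1})\le1-\gamma\ \text{ for all }1\le l<k\big).$$

Thus $v_k(\gamma)=1$ for $\gamma\le1/2$, and $v_k(1)=1/k!$.

**Theorem 2 (The phase diagram).** *Let $b$ be fixed. Under $\mathbf P^\iota_0$ the following hold.*

1. *If $\mu L/\alpha\to\infty$, then $\alpha T_{\rm fix}-2L\Rightarrow G+G'$.*

2. *If $\mu L/\alpha\to\kappa\in(0,\infty)$, then*
$$\alpha T_{\rm fix}-2L\Rightarrow G+G'+\log\sum_j\frac{\rho_j^2}{P_\kappa(\iota,j)},$$
*and the last term is strictly positive.*

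3. *If $\mu L/\alpha\to0$, $\mu\to\infty$ and $\log\mu/\log\alpha\to\gamma\in[0,1]$, then*
$$\alpha T_{\rm fix}-2L-\Delta\log\frac{\alpha}{\mu\log\mu}\Rightarrow G+G'+\log\sum_{j\in\mathcal D_\Delta}\frac{\rho_j^2}{v_\Delta(\gamma)\,a^\Delta(\iota,j)} .$$

4. *If $\mu\to\mu_0\in(0,\infty)$, then*
$$\alpha T_{\rm fix}-(2+\Delta)L\Rightarrow G+G'+\log\sum_{j\in\mathcal D_\Delta}\frac{\rho_j^2}{\Pi_j}.$$
*Here $\Pi_\iota=1$ and $\Pi_j=\sum_{i\in\mathcal D_{k-1}}\Pi_i\Xi_{ij}/\rho_i$ for $j\in\mathcal D_k$. The $\Xi_{ij}$ have parameters $2\mu_0\rho_ia(i,j)$, and vanish if $a(i,j)=0$.*

5. *If $\mu\to0$, then*
$$\sup_t\big|\mathbf P^\iota_0(\alpha T_{\rm fix}\le t)-\mathbb P(2L+\max_j\sigma_j\le t)\big|\to0,$$
*where the edge lengths are $L+\mathcal E_{ij}/(2\mu\rho_ia(i,j))$.*

Every sequence $\mu=\mu(\alpha)$ has a subsequence in one of these five cases.

**Remark 2.4 (Comparison with [11]).** Dividing by $\log\alpha$ recovers all three parts of [11, Theorem 2]. Case 1 proves the conjecture in [11, Remark 2.6]. It also shows that, on the scale $1/\alpha$, the threshold for panmictic behaviour is $\alpha/\log\alpha$ rather than $\alpha$. For $\mu=\alpha^\gamma$ with $0<\gamma<1$, case 3 gives

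$$\alpha T_{\rm fix}=(2+(1-\gamma)\Delta)\log\alpha-\Delta\log\log\alpha+O_P(1).$$

**Remark 2.5 (Different strengths of migration).** Suppose that every positive flow satisfies $\theta_e\in\Theta(\alpha^{\gamma_e})$ with $\gamma_e\in[0,1]$, as in [11, Remark 2.8]. Theorem 1 then gives

$$\alpha T_{\rm fix}=2\log\alpha+\max_j\min_{\pi:\,\iota\to j}\sum_{e\in\pi}\Big((1-\gamma_e)\log\alpha-\mathbf 1_{\{0<\gamma_e<1\}}\log\log\alpha\Big)+O_P(1).$$

Throughout the paper $d$ and $\rho$ are fixed. We do not address the convergence of moments.

## 3. The total mass of the beneficial type

### 3.1 Outline of the proof and a key proposition

From now on time is measured in units of $1/\alpha$. We call $Z_j=N_jX_j$ the *mass* in colony $j$. The unconditioned process satisfies

$$dZ_j=\Big(Z_j(1-X_j)+\sum_im_{ij}Z_i-\sum_im_{ji}Z_j\Big)dt+dM_j,\qquad d\langle M_j\rangle=2Z_j(1-X_j)\,dt, \tag{3.1}$$

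with orthogonal martingales $M_j$. We write $N_*=\min_jN_j$, and $\bar\theta\to0$ for the sum of the rare flows. The letter $c$ denotes constants, and *whp* means with probability tending to $1$.

It suffices to prove each assertion along a subsequence of any given subsequence. We may therefore assume that all $m_eL$ converge in $[0,\infty]$. We may also assume that the differences $s_i-s_k$ and $s_i+\ell_{ik}-s_k$ (for non-rare edges and finite distances) converge in $[-\infty,\infty]$, for every choice of the founder colony.

Every edge $e$ lies on a directed cycle whose flows are all at least $\theta_e/d^2$. Indeed, consider the set of colonies reachable from the head of $e$ along such edges. If it did not contain the tail of $e$, its inflow would exceed its outflow. Consequently the following components are strongly connected through edges of the defining kind:

- *blocks* $B$, the components of the edges with $m_eL\to\infty$;
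- *regions* $C$, the components of the edges with $\lim m_eL>0$.

The same holds for the components of the non-rare edges. Let $B_0\subset C_0$ be the block and the region of $\iota$. Eventually $s_j$ is constant on each block, and it varies by $O(1)$ on each region.

Put $\Lambda_e=\log\theta_e$ for strong edges and $\Lambda_e=1$ for moderate edges. A non-rare edge with $m_eL\to0$ satisfies

$$\ell_e\to\infty,\qquad m_e\Lambda_ee^{\ell_e}\asymp1,\qquad 0\le L-\ell_e\le c\Lambda_e . \tag{3.2}$$

Consider those of the deterministic sequences $L$, $\Lambda_e$, $\ell_e$, $1/\theta_e$, $1/(m_eL)$, and the moduli of the above differences, that tend to infinity. Fix $\omega^*\to\infty$ such that, for every $c$, the sequence $e^{c\omega^*}$ is of smaller order than each of them. We call a sequence $\omega$ *slow* if $\omega\to\infty$ and $\omega\le\omega^*$.

**Proposition 3.1 (The profile of the sweep).** *Let $\omega$ be slow. Start (3.1) at time $\omega$ in a deterministic state of total mass $e^\omega$, of which only $o(1)$ lies outside $B_0$. Then, for every deterministic sequence $t\ge\omega$ and every continuous $f:[0,1]^d\to\mathbb R$,*

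$$\mathbb E f(X(t))-\mathbb E f\big(\phi(t-\tau_1),\dots,\phi(t-\tau_d)\big)\to0 .$$

*Moreover, $\tau_j-\sigma_j-L$ is tight for every $j$.*

In this section we show that the first phase of the sweep leads to such an initial state, and that the last phase converts the profile into a fixation time.

### 3.2 A martingale identity

For a set $A$ of colonies, put

$$Z_A=\sum_{j\in A}Z_j,\quad H_A=\sum_{j\in A}Z_j(1-X_j),\quad I_A=\sum_{i\notin A,\,j\in A}m_{ij}Z_i,\quad O_A=\sum_{j\in A,\,i\notin A}m_{ji}Z_j .$$

Then $Z_A$ has drift $H_A+I_A-O_A$ and quadratic variation rate $2H_A$, and $0\le Z_A-H_A\le Z_A^2/N_*$. If $u$ solves $\dot u=-u(1-u)$, Itô's formula shows that

$$e^{-uZ_A}\quad\text{has drift}\quad e^{-uZ_A}\big(u(1-u)(Z_A-H_A)+uO_A-uI_A\big). \tag{3.3}$$

We say that a process $U\ge0$ is *dominated* by a predictable increasing process $Q$ if $U-Q$ is a local supermartingale with nonpositive initial value. Lenglart's inequality [16] then states that

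$$\mathbb P(\sup U\ge x)\le y/x+\mathbb P(Q_\infty\ge y).$$

In particular, an $O_P$ or $o_P$ bound on $Q_\infty$ passes to $\sup U$. For $u\equiv1$ and for $u(t)=\phi(s-t)$, identity (3.3) gives:

$$1-e^{-uZ_A}\ \text{ is dominated by its initial value plus }\int uI_A\,dt. \tag{3.4}$$

### 3.3 The first and the last phase

Let $S=\sum_jZ_j$ and $R=N-S$.

**Lemma 3.2 (First phase).** *If $t_0\to\infty$ sufficiently slowly, then under $\mathbf P^\iota_0$ we have $t_0-\log S(t_0)\Rightarrow G$ and $S(t_0)-Z_{B_0}(t_0)\to0$ in probability.*

*Proof.* Start (3.1) with mass $\varepsilon\le1$ in colony $\iota$, and fix $t,\lambda>0$. We have $\mathbb ES(r)^2=O(\varepsilon)$ for $r\le t$. Put $u_t(\lambda)=\lambda e^t/(1+\lambda(e^t-1))$, and apply (3.3) to the set of all colonies with $u(r)=u_{t-r}(\lambda)$. This gives

$$\mathbb Ee^{-\lambda S(t)}=e^{-\varepsilon u_t(\lambda)}+O(\varepsilon/N).$$

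By (2.2), conditioning on fixation multiplies the law at time $t$ by $(1-e^{-S(t)})/(1-e^{-\varepsilon})$. Letting $\varepsilon\to0$, we obtain

$$\mathbf E^\iota_0e^{-\lambda S(t)}=u_t(\lambda+1)-u_t(\lambda)+O(1/N).$$

Replace $\lambda$ by $\lambda e^{-t}$. As $N\to\infty$ and then $t\to\infty$, the right side tends to $1/(1+\lambda)$. So $e^{-t}S(t)$ is asymptotically standard exponential.

The walk with rates $m_{ij}$ leaves $B_0$ at rate $O(1/L)$. Dropping the factors $1-X_j$ from the drift therefore gives $\mathbb E[S(t)-Z_{B_0}(t)]\le c\varepsilon te^t/L$. Under $\mathbf P^\iota_0$ this mean is at most $cte^t/L$. A diagonal argument finishes the proof. ∎

**Lemma 3.3 (Last phase).** *Let $T$ be the fixation time of (3.1) started at time $0$ in $z$, and let $r=N-\sum_jz_j$. Then*

$$\lim_{K\to\infty}\limsup_{N\to\infty}\ \sup_z\big|\mathbb P_z(T\le L-K)-\exp(-e^Kr/N)\big|=0 .$$

*Proof.* Put $H=\sum_jZ_j(1-X_j)$. The process $R$ has drift $-H$ and quadratic variation rate $2H$, and $R(1-R/N_*)\le H\le R$. Hence $R(t)=\bar R(\int_0^tH/R)$, where $d\bar R=-\bar R\,dt+\sqrt{2\bar R}\,d\beta$ and $\bar R(0)=r$.

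The extinction time $\zeta$ of $\bar R$ satisfies $\mathbb P(\zeta\le t)=\exp(-r/(e^t-1))$, and $T\ge\zeta$. If $r>Ne^{-K/2}$, both terms in the lemma are therefore at most $\exp(-e^{K/2})$.

Now let $r\le Ne^{-K/2}$. On the event $\{\sup\bar R\le N_*/2\}$ we have $T\le\zeta+2N_*^{-1}\int\bar R\,dt$. Since $\bar R$ is a supermartingale and $\mathbb E\int\bar R\,dt=r$, it follows that $\mathbb P(T>\zeta+e^{-K/4})\le ce^{-K/4}$. The formula for the law of $\zeta$ gives the claim. ∎

### 3.4 Proof of Theorem 1

Let $T'$ be the fixation time of the process in Proposition 3.1. Take a sequence $t'\ge-L/2$ and put $t=t'+L+K$. Apply the Markov property at time $t$, Lemma 3.3 and Proposition 3.1. Up to an error that vanishes as $N\to\infty$ and then $K\to\infty$, the probability $\mathbb P(T'\le2L+t')$ equals

$$\mathbb E\exp\Big(-e^K\sum_j\rho_j\big(1-\phi(t-\tau_j)\big)\Big)=\mathbb E\exp\Big(-\sum_j\frac{\rho_jx_j}{1+x_je^{-K}}\Big),\qquad x_j=e^{\tau_j-L-t'} .$$

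As $K\to\infty$, the integrand converges, uniformly in $(x_j)$, to $\exp(-\sum_j\rho_jx_j)=\exp(-e^{D-t'})$. At $t'=-L/2$ the resulting expectation tends to $0$, so smaller values of $t'$ are covered by monotonicity. Hence

$$\sup_{t'}\big|\mathbb P(T'\le2L+t')-\mathbb P(D+G'\le t')\big|\to0. \tag{3.5}$$

Choose $t_0\le\omega^*/2$ as in Lemma 3.2. Condition on $Z(t_0)$ under $\mathbf P^\iota_0$, and put $\omega=\log S(t_0)$. By (2.2), the conditioned and unconditioned futures differ by at most $e^{-S(t_0)}$ in total variation. Up to this error, the rescaled fixation time is thus distributed as $T'+(t_0-\omega)$.

Now (3.5) holds for every admissible sequence of initial states, $t_0-\omega\Rightarrow G$, and $D+G'$ has a density bounded by $1$. This proves the first assertion. The second follows from the tightness of $\tau_j-\sigma_j-L$. ∎

## 4. Proof of Proposition 3.1

We first analyse the sweep when immigration along rare edges is suppressed. We then show that a rare edge either has no effect on a region, or makes it sweep much earlier. In the second case the time of the sweep is so spread out that errors of order $\omega$ do not matter.

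### 4.1 Some lemmas

Let $p_t$ be the transition function of the walk with rates $m_{ij}$, and put $\rho_B=\sum_{j\in B}\rho_j$. Choose $h$ with $\sqrt L\le h=o(L)$ such that $m_eh\to\infty$ whenever $m_eL\to\infty$.

**Lemma 4.1 (Mixing in blocks).** *For $j\in B$ we have $p_h(k,j)\to\mathbf 1_{\{k\in B\}}\,\rho_j/\rho_B$.*

*Proof.* Put $f_r=p_r(\cdot,j)$. Since $\rho$ is stationary,

$$\frac d{dr}\sum_i\rho_if_r(i)^2=-\sum_{i,k}\rho_im_{ik}\big(f_r(i)-f_r(k)\big)^2 .$$

For some $r\le h$ the last sum is at most $1/h$. This $f_r$ is constant on $B$ up to $o(1)$.

The walk changes its block by time $h$ with probability $o(1)$. So $f_r=o(1)$ outside $B$, and the identity $\sum_i\rho_if_r(i)=\rho_j$ shows that the constant is $\rho_j/\rho_B$. For the same reason, $f_h=p_{h-r}f_r=f_r+o(1)$. ∎

**Suppressing rare immigration.** Let $Z^0$ solve (3.1) with the rare edges deleted from the sum $\sum_im_{ij}Z_i$. The losses along rare edges are kept. Pathwise uniqueness holds by the Yamada–Watanabe argument. Formulas (3.3) and (3.4) hold for $Z^0$, with $I_A$ restricted to non-rare edges and with all losses along rare edges included in $O_A$.

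Given ordered initial states, we couple the two processes as a three-type Wright–Fisher diffusion on $\{0\le Z_j^0\le Z_j\le N_j\}$. Its cross-variations are $d\langle M_j,M^0_j\rangle=2Z^0_j(1-X_j)\,dt$, and they vanish for different colonies. The generator satisfies the positive maximum principle, so such a process exists [9, Theorem 4.5.4].

The difference $V_j=Z_j-Z^0_j$ has quadratic variation rate $2V_j(1-V_j/N_j)$. Its selection term is $V_j(1-X_j-X_j^0)\le V_j(1-V_j/N_j)$. Therefore (3.4) also holds for $V$, with $I_A$ replaced by

$$\bar\theta+\sum_{i\notin A,\ j\in A,\ (i,j)\text{ non-rare}}m_{ij}V_i .$$

For a non-rare edge with $m_eL\to0$ and for $0<y\le1$, (3.2) gives

$$m_e\int_{\mathbb R}(1\wedge e^{-r})\,(N\wedge ye^{\ell_e+r})\,dr=m_eye^{\ell_e}\Big(2+\log\frac N{ye^{\ell_e}}\Big)\le cy\Big(1+\log\frac1y\Big). \tag{4.1}$$

**Waking times.** Let $\nu\to\infty$ with $\nu\le\omega$, and put $\eta_{C_0}=0$. Any other region $C$ *wakes* at the first time $\eta_C$ at which one of the following holds:

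- $Z_C(t)\ge e^\nu$; in this case we call $C$ a *seed*;
- $t\ge\eta_{C'}+\ell_e-3\nu$ for a non-rare edge $e$ from another region $C'$ to $C$.

These are stopping times larger than $\omega$. Let $\tilde s_C\ge\eta_C$ be the deterministic times obtained by omitting the first rule. Then $s_j-4d\nu\le\tilde s_C\le s_j$ for $j\in C$.

**Lemma 4.2 (Upper bounds).** *For $Z$, and also for $Z^0$ with its own waking times:*

(a) *whp, $Z_C(t)\le e^{2\nu+(t-\eta_C)^+}$ for all $C$ and all $t\ge\omega$;*

(b) *for $C\ne C_0$, we have $\mathbb E\int_\omega^{\eta_C}Z_C\,dt\le2e^\nu$, and the total inflow into $C$ along non-rare edges up to time $\eta_C$ is $o_P(1)$.*

*Moreover,*

$$\sup_{t\ge\omega}\frac{Z^0_j(t)}{1+e^{t-s_j}}=O_P(1). \tag{4.2}$$

*Proof.* (a) For $C_0$, use the supermartingale $e^{-t}S(t)$. For $C\ne C_0$, the bound is trivial before $\eta_C$. After $\eta_C$, the process $e^{\eta_C-t}Z_C(t)$ is dominated by $e^\nu+\int_{\eta_C}^te^{\eta_C-r}I_C(r)\,dr$.

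Stop at the first violation of (a) in any region. The rare edges contribute at most $\bar\theta$ to the integral. For a non-rare edge $e$ from $C'$, we have $\eta_{C'}\ge\eta_C-\ell_e+3\nu$. Hence

$$Z_{C'}(r)\le e^{2\nu}+\big(N\wedge e^{-\nu}e^{\ell_e+r-\eta_C}\big),$$

and by (4.1) this edge contributes $o(1)$. The first violation therefore occurs in $C$ with probability at most $(e^\nu+o(1))e^{-2\nu}$.

(b) Before $\eta_C$, the drift of $Z_C$ is at least $Z_C/2$. This gives the first claim. Together with (a), it shows that the inflow along $e$ is at most $O_P(m_ee^\nu)+m_ee^{\ell_e-\nu}=o_P(1)$.

For $Z^0$, part (b) and (3.4) with $u\equiv1$ show that whp there are no seeds. So whp $Z_j^0(t)\le e^{(4d+2)\nu}(1+e^{t-s_j})$ for all $t$. Since $\nu$ may tend to infinity arbitrarily slowly, (4.2) follows. ∎

### 4.2 The sweep without rare immigration

**Proposition 4.3.** *Start $Z^0$ at a slow time $\omega$ with mass $(1+o(1))e^\omega$, all of it in $B_0$. For the colonies with $s_j<\infty$ there are functions $\tau^0_j$ of the path of $Z^0$ such that, for each $c$,*

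$$\sup_{\omega\le t\le cL}\big|X^0_j(t)-\phi(t-\tau^0_j)\big|=o_P(1). \tag{4.3}$$

*The vectors $(\tau_j^0-s_j-L)_j$ and $(\log(N_j/w_j^*)-s_j-L)_j$ are $O_P(1)$, and their laws have the same limits along subsequences.*

*Proof.* In this proof we drop the superscript $0$ from $Z$ and $X$. Colonies with $s_j=\infty$ stay empty and are ignored.

**Step 1: Layers.** Group the colonies into *layers* $\Gamma$ according to the relation $s_i-s_j=O(1)$. Each layer is a union of regions. Put

$$s_\Gamma=\min_{j\in\Gamma}s_j,\qquad t_\Gamma=s_\Gamma+L-\omega,$$

and order the layers by $s_\Gamma$.

For a non-rare edge $e=(i,k)$ with $m_eL\to0$, put $\delta_e=s_i+\ell_e-s_k\ge0$. Call $e$ *active* if $\delta_e$ is bounded. Such an edge leads from an earlier layer to a later one.

A non-rare edge $e=(i,k)$ with $k\in\Gamma$ *enters* $\Gamma$ if it is moderate or starts in another layer. In both cases $m_eL\to0$. Writing $\Gamma'$ for the layer of $i$, we get from (3.2)

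$$m_ee^{s_\Gamma-s_{\Gamma'}}\asymp\frac{e^{-\delta_e}}{\Lambda_e},\qquad s_{\Gamma'}+L-s_\Gamma\le c\Lambda_e+\delta_e. \tag{4.4}$$

Let $q_t$ be the transition function of the walk on $\Gamma$ that moves along the strong edges inside $\Gamma$ and is killed at any other jump. On $\Gamma$ we have $q_t=p_t+o(1)$, uniformly for $t\le L$. By Lemma 4.1, for $h\le t\le L$ and up to $o(1)$, the value $q_t(k,j)$ depends on $k$ only through its block, and it is proportional to $\rho_j$ as $j$ ranges over a block.

For $j\in\Gamma$ and blocks $B\subset\Gamma$, put

$$Y_j(t)=e^{s_\Gamma-t}Z_j(t),\quad Y'_j(t)=e^{s_\Gamma}w_j(t),\quad \xi_B=\sum_{j\in B}Y_j(s_\Gamma+\omega),\quad \xi'_B=\sum_{j\in B}Y'_j(s_\Gamma+\omega).$$

**Step 2: Bounds for the linear system.** Let $\mathcal Y_\Gamma=\sup_t\sum_{j\in\Gamma}Y'_j(t)$, which is finite. Summing the inflows gives

$$\mathcal Y_\Gamma\le\mathbf 1_{\{\iota\in\Gamma\}}+\sum_{e\text{ enters }\Gamma}K_e\,\mathcal Y_{\Gamma'} .$$

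By (4.4), we can take $K_e=O_P(1)$ for active edges and $K_e=o_P(1)$ for the others. Since active edges come from earlier layers, all $\mathcal Y_\Gamma$ are $O_P(1)$.

Next we claim that, for each $\varepsilon>0$,

$$\inf\{e^{s_j}w_j(t):s_j+\varepsilon L\le t<s_j+L\}\quad\text{is bounded away from $0$ in probability.} \tag{4.5}$$

The colonies of a block share their window, and the walk leaves a block at rate $O(1/L)$. By Lemma 4.1, mass put into a block thus contributes a fixed fraction of itself to each colony of the block, from $h$ time units later until the window closes. This proves (4.5) on $B_0$.

We continue by induction along a shortest path. Let $e=(i,k)$ be an edge of the path that joins two blocks, so that $s_k=s_i+\ell_e$.

- If $e$ is moderate, it adds $\Xi_ew_i^*/N_i$ at time $s_k$. This is at least of order $e^{-s_k}$.
- If $e$ is strong, the interval $[s_k,s_k+\varepsilon L/2]\cap[s_i+\varepsilon L/4,s_i+L)$ has length at least $c(\varepsilon)\Lambda_e$. The inflow during it is at least of order $m_e\Lambda_ee^{-s_i}\ge e^{-s_k}$.

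In both cases (4.5) follows for the block of $k$.

**Step 3: Exponential growth.** Let $j\in\Gamma$, and let $t\in[s_\Gamma+\omega,t_\Gamma]$ be deterministic. Variation of constants gives

$$Y_j(t)=\sum_{k\in\Gamma}Y_k(s_\Gamma+\omega)\,q_{t-s_\Gamma-\omega}(k,j)+\sum_{e=(i,k)\text{ enters }\Gamma}\int_{s_\Gamma+\omega}^tm_ee^{s_\Gamma-r}Z_i(r)\,q_{t-r}(k,j)\,dr+o_P(1). \tag{4.6}$$

Two terms are absorbed in the error. The nonlinear term is at most $\sum_k\int Y_kX_k\,dr$. The stochastic integral has quadratic variation at most $2\int e^{2(s_\Gamma-r)}Z_\Gamma\,dr$. By (4.2), both bounds are $O_P(e^{-\omega})$.

By (4.2), (4.4) and $Z_i\le N$, we have uniformly in $r$

$$m_ee^{s_\Gamma-r}Z_i(r)\le O_P(1)\Big(m_ee^{s_\Gamma-r}+\frac{e^{-\delta_e}}{\Lambda_e}\big(1\wedge e^{s_{\Gamma'}+L-r}\big)\Big). \tag{4.7}$$

Hence the inactive edges and the moderate edges contribute $o_P(1)$ to (4.6). For an active strong edge, the times $r\ge t_{\Gamma'}$ contribute $O_P(\omega/\Lambda_e)=o_P(1)$.

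Among the remaining times, those with $r\le s_{\Gamma'}+2h$ or $r\ge t_\Gamma-h$ are also negligible. Indeed, such times exist only if $s_\Gamma-s_{\Gamma'}\le2h$, and then $\Lambda_e\asymp L\gg h$.

For a vector $x=(x_B)$, define deterministic linear forms recursively over the layers by

$$\begin{aligned}F_j(x,t)={}&\sum_{B\subset\Gamma}x_B\sum_{k\in B}\frac{\rho_k}{\rho_B}\,q_{t-s_\Gamma-\omega}(k,j)\\&+\sum_{e=(i,k)}m_ee^{s_\Gamma-s_{\Gamma'}}\int_{s_\Gamma+\omega}^{t\wedge t_{\Gamma'}}F_i(x,r)\,q_{t-r}(k,j)\,dr,\end{aligned}$$

where $e$ ranges over the active strong edges entering $\Gamma$. By (4.4) their coefficients are bounded. Induction over the layers, with bounded convergence in the integrals, yields

$$Y_j(t)=F_j(\xi,t)+o_P(1),\qquad Y'_j(t)=F_j(\xi',t)+o_P(1) \tag{4.8}$$

for every deterministic $t\in[s_\Gamma+2h,t_\Gamma]$. The argument for $Y'$ is the same as for $Y$. By Step 2, $e^rw_i(r)$ obeys the bound (4.7), and the jumps along inactive edges are $O_P(e^{-\delta_e})$. The jumps along active edges occur before time $s_\Gamma+\omega$.

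Write $F_j(x)=F_j(x,t_\Gamma)$. By Step 1, the coefficients of $F_j/\rho_j$ are constant on each block up to $o(1)$. Between $t_\Gamma$ and the end of its window, a block gains and loses only $o_P(1)$ of the mass $Y'$. Since $\rho$ is stationary, it follows that

$$e^{s_\Gamma}w^*_j=F_j(\xi')+o_P(1). \tag{4.9}$$

In particular $F_j(\xi')$ is bounded away from $0$ in probability, by (4.5). Define

$$\tau^0_j=s_\Gamma+L+\log\frac{\rho_j}{F_j(\xi)} .$$

Pass to a subsequence along which the coefficients of all $F_j$ converge, as do the numbers $\kappa_e=e^{s_\Gamma-s_{\Gamma'}}/N_i$ for the active moderate edges $e=(i,k)$. We prove by induction over $\Gamma$:

- (i) restricted to the layers up to $\Gamma$, the vectors $\xi$ and $\xi'$ converge in law to the same limit;
- (ii) (4.3) holds for $j\in\Gamma$.

Together with (4.9) and Step 2, this proves the proposition. In the first layer, both $\xi_B$ and $\xi_B'$ tend to $\mathbf 1_{\{B=B_0\}}$, so (i) holds there.

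**Step 4: The logistic phase, or (i) implies (ii).** By (i), $F_j(\xi)$ is tight and bounded away from $0$ in probability. For $t\le t_\Gamma$, both terms in (4.3) are $o_P(1)$ by (4.2). By (4.8),

$$X_j(t_\Gamma)=(1+o_P(1))\,\phi(t_\Gamma-\tau_j^0),$$

and $\tau^0_j$ is constant on each block $B\subset\Gamma$ up to $o_P(1)$.

On $B$, let $x(t)$ solve

$$\dot x_j=x_j(1-x_j)+\sum_{i\in B}\frac{\theta_{ij}}{N_j}(x_i-x_j),\qquad x(t_\Gamma)=X(t_\Gamma).$$

This solution lies between the logistic curves started from $\min_{j\in B}X_j(t_\Gamma)$ and $\max_{j\in B}X_j(t_\Gamma)$. Hence $x_j(t)=\phi(t-\tau_j^0)+o_P(1)$, uniformly in $t\ge t_\Gamma$.

The drift of $X_j$ differs from the above vector field by $O(1/L)$. For $U=X-x$, the balance of the flows gives

$$\frac1N\sum_{i,j\in B}2\theta_{ij}U_j(U_i-U_j)\le\frac1N\sum_{i,j\in B}\theta_{ij}(U_i^2-U_j^2)=O(1/L).$$

So $\|U\|^2=\sum_{j\in B}\rho_jU_j^2$ has drift at most $2\|U\|^2+c/L$. It follows that $\sup\|U\|^2=O_P(e^{4\omega}/L)=o_P(1)$ on $[t_\Gamma,t_\Gamma+2\omega]$.

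At the end of this interval, the wildtype mass $\sum_{j\in\Gamma}(N_j-Z_j)$ is $o_P(N)$. Its drift is at most $O_\Gamma=o(N/L)$. By domination it remains $o_P(N)$ up to time $cL$. This proves (ii).

**Step 5: The law of the weights.** Let $\Gamma$ not be the first layer, and assume (i) and (ii) for all earlier layers.

For the linear system, consider the time interval $[s_\Gamma,s_\Gamma+\omega]$. The exchange between blocks of $\Gamma$, the inflow along entering strong edges, and the jumps along inactive edges all contribute $o_P(1)$ to $\xi_B'$. So (4.9) gives

$$\xi'_B=\sum_{e=(i,k)}\Xi_e\kappa_eF_i(\xi')+o_P(1), \tag{4.10}$$

where the sum is over the active moderate edges with $k\in B$.

For the diffusion, (4.2) and (4.4) bound the inflow into $\Gamma$ up to time $s_\Gamma-\omega$ by $O_P(1)\sum_e(m_eL+e^{-\omega})$. By (3.4), therefore, $Z_\Gamma(s_\Gamma-\omega)=o_P(1)$.

Fix $\lambda_B>0$ for the blocks $B\subset\Gamma$, and put $u_B(t)=\phi(s_\Gamma+\log\lambda_B-t)$. By (3.3), the process

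$$\exp\Big(-\sum_Bu_BZ_B(t)+Q(t)-Q'(t)\Big),\qquad s_\Gamma-\omega\le t\le s_\Gamma+\omega, \tag{4.11}$$

is a local martingale, where

$$Q(t)=\sum_B\int_{s_\Gamma-\omega}^tu_BI_B\,dr,\qquad Q'(t)=\sum_B\int_{s_\Gamma-\omega}^t\big(u_B(1-u_B)(Z_B-H_B)+u_BO_B\big)dr\ge0 .$$

By (4.2), $u_BZ_\Gamma=O_P(1)$ uniformly. Hence $Q'=o_P(1)$, and the edges inside $\Gamma$ contribute $O_P(\omega/L)$ to $Q$. An edge from another layer contributes $O_P(\omega m_e+\omega e^{-\delta_e}/\Lambda_e)$, which is $o_P(1)$ unless the edge is active and moderate.

For an active moderate edge $e=(i,k)$ with $k\in B$, we use (ii) for colony $i$, and (4.2) for the tails of the integral. Its contribution is

$$\theta_e\int u_BX_i\,dr=\theta_e\int_{\mathbb R}u_B(r)\,\phi(r-\tau^0_i)\,dr+o_P(1)=\theta_e\Psi\big(\lambda_B\kappa_eF_i(\xi)\big)+o_P(1).$$

Let $\Sigma$ be the sum of the last main terms over all active moderate edges into $\Gamma$. It is tight. It depends only on the weights of earlier layers, so it is known at time $s_\Gamma-\omega$.

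Stop (4.11) when $Q$ reaches $\Sigma+1$, which whp does not happen, and multiply it by $e^{-\Sigma}$. The result is a bounded martingale. Its initial value is $e^{-\Sigma}+o_P(1)$ and its terminal value is $\exp(-\sum_B\lambda_B\xi_B)+o_P(1)$. Consequently, for every bounded function $f$ of the earlier weights,

$$\mathbb E\Big[f\,e^{-\sum_B\lambda_B\xi_B}\Big]=\mathbb E\big[f\,e^{-\Sigma}\big]+o(1).$$

This is the conditional Laplace transform that (4.10) prescribes for the limit of $\xi'$. So (i) holds for $\Gamma$, and the induction is complete. ∎

### 4.3 Rare edges

Let $Z$ be as in Proposition 3.1. Couple it with $Z^0$, started from the part of the initial mass that lies in $B_0$. We use the waking times of $Z$ with $\nu=\omega$. They are finite on the event of fixation, hence whp by (2.2).

For $C\ne C_0$, put $J_C=\int_\omega^{\eta_C}I_C\,dt$. Given the process, draw independent Bernoulli variables $\chi_C$ with means $1-e^{-Z_C(\eta_C)}$, and independent standard exponential variables $E_C$.

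**Lemma 4.4 (Exponential thresholds).** *The variables $J_C+(1-\chi_C)E_C$, $C\ne C_0$, converge in law to independent standard exponential variables. They are asymptotically independent of $Z^0$.*

*Proof.* Fix $\lambda_C>0$. Put $g_C(t)=1-e^{-Z_C(t\wedge\eta_C)}$ and $J_C(t)=\int_\omega^{t\wedge\eta_C}I_C\,dr$. The process

$$\Phi_t=\prod_{C\ne C_0}e^{-\lambda_CJ_C(t)}\big(1+\lambda_Cg_C(t)\big)$$

is bounded, and $\Phi_\omega\to1$. Whp, $\Phi_\infty$ is the conditional expectation, given the process, of

$$\prod_C(1+\lambda_C)\,e^{-\lambda_C(J_C+(1-\chi_C)E_C)}.$$

So it suffices to show that $\mathbb E[f\Phi_\infty]=\mathbb Ef+o(1)$, uniformly over functions $f$ of $Z^0$ with $|f|\le1$.

By (3.3), before $\eta_C$ the factor with index $C$ has drift

$$-\lambda_Ce^{-\lambda_CJ_C}\big((1+\lambda_C)g_CI_C+(1-g_C)O_C\big).$$

Use $g_C\le1$ for the non-rare inflow and $g_C\le Z_C$ for the rare inflow. Lemma 4.2(b) then shows that the total absolute drift of $\Phi$ is $o_P(1)+O_P((\bar\theta+1/L)e^\omega)=o_P(1)$.

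Since $Z^0\le Z$, Lemma 4.2(b) and (3.4) also give $\sup_{t\le\eta_C}Z_C^0(t)=o_P(1)$. Before $\eta_C$ the drift of $Z_C^0$ is at least $Z_C^0/2$. Stopping when $Z_C^0$ reaches a small level, we conclude that $\int_\omega^{\eta_C}Z^0_C\,dt=o_P(1)$.

Let $\zeta$ be the first time at which the accumulated absolute drift of $\Phi$, or $\sum_C\int_\omega^{t\wedge\eta_C}Z^0_C\,dr$, reaches $\varepsilon$. Whp $\zeta=\infty$.

By pathwise uniqueness, $Z^0$ is a function of its driving Brownian motions $\beta_j^0$. So $f=\mathbb Ef+\sum_j\int f_j\,d\beta^0_j$ with $\sum_j\mathbb E\int f_j^2\,dt\le1$. The martingale part of $\Phi$ is an integral of bounded processes against the $M_j$, $j\in C$, up to the times $\eta_C$. Moreover, $0\le d\langle M_j,\beta_j^0\rangle\le(2Z^0_j)^{1/2}dt$. The Cauchy–Schwarz inequality gives

$$\big|\mathbb E[f\Phi_\zeta]-\Phi_\omega\,\mathbb Ef\big|\le c\sqrt\varepsilon .$$

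Since $\varepsilon$ is arbitrary, the lemma follows. ∎

**Lemma 4.5 (Coarse profile).** *Let $j\in C$. Then $X_j(t)=o_P(1)$ uniformly for $t\le\eta_C+L-3\omega$, and $1-X_j(t)=o_P(1)$ uniformly for $t\ge\eta_C+L+5d\omega$. Moreover,*

$$\int_\omega^\infty\big|X_j(t)-\mathbf 1_{\{t\ge\eta_C+L\}}\big|\,dt=O_P(\omega). \tag{4.12}$$

*Proof.* The first claim follows from Lemma 4.2(a).

Trace the waking of $C$ back along non-rare edges to a region $C'$ that is a seed or equals $C_0$. The difference $\eta_C-\eta_{C'}$ takes one of finitely many deterministic values of order at most $L$. It is at least the non-rare distance from any colony of $C'$ to $j$, minus $4d\omega$.

If $C'$ is a seed, then at time $\eta_{C'}$ one of its blocks carries mass between $e^\omega/d$ and $e^\omega$. By the strong Markov property and the coupling of Section 4.1, $Z$ is afterwards bounded below by a copy of $Z^0$ started from this mass. If $C'=C_0$, we use $Z^0$ itself. In both cases Proposition 4.3 shows that

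$$X_j(\eta_C+L+5d\omega)=1-o_P(1).$$

Let $A(t)$ be the union of the regions with $\eta_C+L+5d\omega\le t$, and put $R_A(t)=\sum_{j\in A(t)}(N_j-Z_j(t))$. This process has at most $d$ jumps, which are predictable and of size $o_P(N)$. While $R_A\le N_*/2$, its drift is at most $-R_A/2+O_A$.

Consider the part of $\int O_A\,dt$ that flows into a given region $C\not\subset A$. Before $\eta_C$ it is at most $J_C$, which is $O_P(1)$ by Lemma 4.4. After $\eta_C$ it is at most $2L\cdot o(N/L)$. So, until $R_A$ reaches $N_*/2$, the process $R_A(t)+\frac12\int^tR_A\,dr$ is dominated by a process whose final value is $o_P(N)$.

Hence whp $R_A$ never reaches $N_*/2$, and $\sup R_A+\int R_A\,dt=o_P(N)$. This proves the second claim. Together with Lemma 4.2(a) and (b), it also proves (4.12). ∎

We now compare the waking times with first-passage percolation. For $C\neq C_0$, put

$$\Theta_C(t)=\sum_e\theta_e\,(t-\eta_{C'}-L)^+,\qquad x'_C=\Theta_C(\eta_C)+(1-\chi_C)E_C,$$

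where $e$ ranges over the rare edges from other regions $C'$ to $C$. By (4.12), Lemma 4.2(b) and $\bar\theta\omega\to0$, we have $\Theta_C(\eta_C)=J_C+o_P(1)$. So Lemma 4.4 applies to $x'$.

By Lemma 4.4 and Proposition 4.3, we can realize on an extension of the probability space a vector $x=(x_C)$ of independent standard exponential variables and, independently of it, the vector $(w^*_j)$, such that

$$x'-x=o_P(1),\qquad \tau_j^0-\log(N_j/w_j^*)=o_P(1)\quad\text{if }s_j<\infty. \tag{4.13}$$

For any vector $y$ of positive thresholds, define $\eta(y)$ like the waking times, but replace the first rule by $\Theta_C(t)\ge y_C$, with $\Theta_C$ computed from $\eta(y)$. The times $\eta_C(y)$ are constructed in increasing order, and they are nondecreasing in $y$.

Whp, $x'>0$ and $\chi_C=1$ for all seeds. On this event $\eta=\eta(x')$. Indeed, if $\chi_C=1$, the threshold $x'_C$ is reached exactly at $\eta_C$. If $\chi_C=0$, then $C$ is woken by the second rule before its threshold is reached.

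Call $C$ *clean* if $\eta_C=\tilde s_C$.

**Lemma 4.6 (Comparison with first-passage percolation).** *Let $t$ be a deterministic sequence, and let $c$ be a constant.*

(a) *Whp, every region that is not clean satisfies $|\eta_C-t|>c\omega$.*

(b) *Write $C(j)$ for the region of $j$. Whp, the indicators of the events $\{C(j)\text{ is clean}\}$ and $\{C(j)\text{ is not clean},\ \eta_{C(j)}\le t\}$ are given by a function of $x$. Up to $o(1)$ in total variation, their joint law is that of the indicators of $\{\sigma_j=s_j\}$ and $\{\sigma_j<s_j,\ \sigma_j\le t\}$.*

(c) *On the event that $C\ne C_0$ is clean, $Z_C(\eta_C)=o_P(1)$.*

*Proof.* Let $U$ be any increasing set of threshold vectors. Shifting all coordinates of $x$ by $\varepsilon$ changes its law by at most $d\varepsilon$ in total variation. So

$$\mathbb P(x+\varepsilon\mathbf 1\in U,\ x-\varepsilon\mathbf 1\notin U)\le2d\varepsilon .$$

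By (4.13), for any positive sequence $\varepsilon_N\to0$, whp the three vectors $x$, $x'$ and $x'-\varepsilon_N\mathbf 1$ all lie in $U$ or all lie outside it. The sets $\{y:\eta_C(y)>t\}$ and $\{y:\eta_C(y)\ge\tilde s_C\}$ are increasing. We may therefore prove (a) and (b) with $\eta(x)$ in place of $\eta$.

By the lack of memory of the exponential law, $\eta(x)$ is distributed as the vector of distances from $C_0$ in the graph of regions, with lengths $\ell_e-3\omega$ on non-rare edges and $\ell_e$ on rare edges. These distances differ from the $\sigma_j$ by at most $4d\omega$.

In either graph, the length of a self-avoiding path that contains a rare edge has a density bounded by $\bar\theta$. Since $\bar\theta\omega\to0$, whp no such length lies within a fixed multiple of $\omega$ of $t$ or of any finite $s_j$. This proves (a) and (b).

For (c), suppose that $C$ is clean and $\chi_C=1$. Then the threshold $x'_C$ is reached exactly at $\tilde s_C$, and so $\eta_C(x'-\varepsilon_N\mathbf 1)<\tilde s_C=\eta_C(x')$. As shown above, this has probability $o(1)$. Hence

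$$\mathbb E\big[1-e^{-Z_C(\eta_C)};\ C\text{ clean}\big]=\mathbb P(\chi_C=1,\ C\text{ clean})\to0 .\qquad ∎$$

**Lemma 4.7 (Clean regions).** *Let $s_C=\min_{j\in C}s_j<\infty$. On the event that $C$ is clean,*

$$\sup_{t\ge\tilde s_C\vee\omega}\frac{V_C(t)}{1+e^{t-s_C}}=o_P(1).$$

*Proof.* We use induction over the layers. Whether $C$ is clean is known at time $\tilde s_C\vee\omega$. From that time on, apply (3.4) to $V_C$ with $u(t)=\phi(s_C-t)$.

The initial value is $o_P(1)$, by Lemma 4.6(c) or, for $C_0$, by assumption. The rare edges contribute at most $\bar\theta\int u\,dt=O(\bar\theta\omega)$.

Let $e$ be a non-rare edge from another region $C'$ to $C$. We claim that, whp on the event that $C$ is clean,

$$V_{C'}(t)\le e^{2\omega}+\big(N\wedge ye^{\ell_e+t-s_C}\big)\quad\text{for all }t\ge\tilde s_C\vee\omega,\qquad\text{with }y=o_P(1). \tag{4.14}$$

There are three cases.

- *$C'$ is clean and $e$ is active.* Then (4.14) follows from the induction hypothesis.
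- *$C'$ is clean and $e$ is inactive.* Then Lemma 4.2(a) gives (4.14) with $y\le e^{c\omega-\delta_e}$.
- *$C'$ is not clean.* Since $C$ is clean, $\eta_{C'}\ge s_C-\ell_e-4d\omega$. By Lemma 4.6(a), whp even $\eta_{C'}\ge s_C-\ell_e+3\omega$. Lemma 4.2(a) then gives (4.14) with $y=e^{-\omega}$.

By (4.14) and (4.1), $m_e\int uV_{C'}\,dt=o_P(1)$. So $\sup uV_C=o_P(1)$, which is the assertion. ∎

### 4.4 Conclusion of the proof

Let $t\ge\omega$ be deterministic, and let $j\in C$. On the event that $C$ is not clean, Lemma 4.5 and Lemma 4.6(a) give

$$X_j(t)=\mathbf 1_{\{\eta_C\le t-L\}}+o_P(1).$$

On the event that $C$ is clean, we claim that $X_j(t)=\phi(t-\tau^0_j)+o_P(1)$. Passing to a subsequence, there are two cases.

- If $t-s_C-L$ is bounded above, then $V_C(t)/N=o_P(1)$, by Lemma 4.7 for $t\ge\tilde s_C$ and by Lemma 4.2(a) for $t<\tilde s_C$. The claim follows from (4.3).
- If $t-s_C-L\to\infty$, both sides tend to $1$. For $t\le s_C+2L$ this follows from $X_j\ge X^0_j$ and (4.3). For larger $t$ it follows from Lemma 4.5.

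Now apply (4.13) and Lemma 4.6(b), and recall that $x$ is independent of $(w_j^*)$. The law of $X(t)$ is asymptotically that of the vector with coordinates

$$\phi\big(t-\log(N_j/w_j^*)\big)\ \text{ if }\sigma_j=s_j,\qquad \mathbf 1_{\{\sigma_j+L\le t\}}\ \text{ if }\sigma_j<s_j .$$

On $\{\sigma_j<s_j\}$, whp $|\sigma_j+L-t|>\omega$. So the indicator may be replaced by $\phi(t-\tau_j)$. Finally, the tightness of $\tau_j-\sigma_j-L$ is contained in Proposition 4.3. This proves Proposition 3.1, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

We evaluate $D$ in each case. Put $m=\mu/\alpha$. Pairs with $a(i,j)=0$ have infinite length and play no role. In cases 1–3 all other edges are strong, so $D=\log\sum_j\rho_j^2/w_j^*$, with the random walk representation of $w_j^*$ from Remark 2.3.

**Case 1.** All colonies form one block, and $s_j=0$ for all $j$. By Lemma 4.1, $w_j^*=p_L(\iota,j)\to\rho_j$. Hence $D\to0$.

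**Case 2.** Here $s_j=O(1)$. The walk jumps during a given period of bounded length with probability $O(1/L)$. So $w_j^*=P_{mL}(\iota,j)+o(1)\to P_\kappa(\iota,j)$.

By the Cauchy–Schwarz inequality, $\sum_j\rho_j^2/P_\kappa(\iota,j)\ge1$, with equality only if $P_\kappa(\iota,\cdot)=\rho$. Equality is impossible, because $P_\kappa$ is invertible and $\rho P_\kappa=\rho$.

**Case 3.** Put $\Lambda=\log\mu$ and $\ell=\log(1/(m\Lambda))$. Then

$$\ell\to\infty,\qquad L-\ell\sim\Lambda,\qquad \ell/\Lambda\to(1-\gamma)/\gamma,$$

and $s_j=k\ell+O(1)$ for $j\in\mathcal D_k$. Since $mL\to0$, the exponential holding factors of the walk tend to $1$ uniformly.

A jump from $\mathcal D_{l-1}$ to $\mathcal D_l$ must occur in the intersection of two windows. This is an interval with left endpoint $l\ell+O(1)$ and length $(1+o(1))\Lambda$. Any other jump must occur in an interval of length at most $L$. Paths to $j\in\mathcal D_k$ with $n>k$ jumps therefore contribute at most $c^n(m\Lambda)^k(mL)^{n-k}$. The sum of these bounds over $n>k$ is $o((m\Lambda)^k)$.

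For a path with exactly $k$ jumps, write the jump times as $l\ell+\Lambda u_l$, $l=1,\dots,k$. In the limit, the constraints are $u_l\in[0,1]$ and $u_l-u_{l+1}\le(1-\gamma)/\gamma$. Summing over these paths gives

$$w_j^*\sim(m\Lambda)^k\,a^k(\iota,j)\,v_k(\gamma).$$

As $m\Lambda\to0$, the colonies in $\mathcal D_\Delta$ dominate the sum that defines $D$. This gives the assertion.

**Case 4.** All edges with positive flow are moderate, and $s_j=kL$ on $\mathcal D_k$. Only edges from $\mathcal D_{k-1}$ to $\mathcal D_k$ produce jumps in Definition 2.2. The losses during a window amount to a factor $1-O(L/N)$. Hence $N^kw_j^*\Rightarrow\Pi_j$ for $j\in\mathcal D_k$, jointly in $j$. Again the colonies in $\mathcal D_\Delta$ dominate.

**Case 5.** All edges are rare. By Theorem 1, $D+G+G'-\max_j\sigma_j$ is tight. The variable $\max_j\sigma_j$ is the length of one of finitely many paths, and each of these lengths has a density bounded by $\bar\theta\to0$. A tight perturbation thus changes its distribution function by $o(1)$, uniformly. ∎
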